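\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Loss}{\mathrm{Loss}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The fixation probability of a seed bank mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that one mutant with dormant seeds takes over a Wright--Fisher population of $N$ plants without dormancy, in the constant-environment model of Etheridge and Madeira. For every germination law and every $N\ge2$ it is less than $1/N$. Whenever the mean germination time is finite it is asymptotic to $\Pi/N$, with an explicit constant $\Pi$, and we find the laws that minimise $\Pi$. We also obtain the diffusion limit with an explicit drift, which corrects the drift previously stated for bounded dormancy. For infinite mean we find the asymptotic probability of building up a large seed bank for every law, and that of fixation under a further condition.

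The proofs rest on an exact submartingale and on an averaging principle which stays accurate when only one mutant is present, and which needs no spectral gap.
\end{abstract}

\section{Introduction}

A neutral mutation in a population of $N$ annual plants fixes with probability $1/N$. We ask what becomes of this number when the mutation leaves fecundity unchanged but spreads the germination of seeds over future generations. Etheridge and Madeira~\cite{EM} studied this question when seeds stay dormant for at most $K$ generations. They stated a diffusion limit whose drift is defined implicitly, computed that drift for $K\le2$, and bounded the fixation probability of the diffusion from above. The initial value of the diffusion was chosen by a heuristic comparison with a branching process.

We determine the asymptotic fixation probability of a single mutant in the individual-based model itself, for every germination law with finite mean. The answer is expressed through one function $Q$, the sum of the squared increments of a renewal sequence. The same function gives the drift of the diffusion limit, and governs the case of infinite mean.

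There are two difficulties. The probability is of order $1/N$, so weak convergence does not determine it. Moreover, with unbounded dormancy the state space is infinite dimensional, and the mean dynamics need not relax exponentially fast. Our main tool, Proposition~\ref{prop:avg}, deals with both.

\subsection{Biological Motivation}

Dormancy is usually explained as protection against bad years. A constant environment is the baseline for this explanation, and one wants to know how readily genetic drift alone creates or removes a seed bank. Write $b_0$ for the fraction of mutant seeds that are not dormant. Our results give the following picture.
\begin{enumerate}[(i)]
\item A new seed bank mutation always fixes less often than a neutral one.
\item The cost is limited. If $b_0>1/2$, the mutation asymptotically retains at least a fraction $2-1/b_0$ of the neutral fixation probability, however long its seeds wait.
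\item If the mean germination time is finite and $b_0>0.204$, then in a large population a single mutant plant is more likely to install dormancy than a single revertant plant is to remove it.
\end{enumerate}

\subsection{Related Work}

The model derives from that of Kaj, Krone and Lascoux~\cite{KKL}. Neutral versions with long-range dormancy are studied in~\cite{BGKS,GPS}, and weak selection in the presence of a seed bank in~\cite{KMTZ,HMTZ}. In these works the types have the same germination law, up to weak selection. Invasion of a microbial dormancy trait is treated in~\cite{BT,BLT}. That demographic noise can select between equally fit types is familiar from~\cite{Gillespie,PQ}.

The closest work is~\cite{EM}, which relies on the reduction theory of Katzenberger~\cite{Katz} and of Parsons and Rogers~\cite{PR}. Our results replace its Theorems~2.3 and~2.5. Our drift differs from the one stated there, for a reason explained after Theorem~\ref{thm:diff}. We do not treat the varying environments also considered in~\cite{EM}.

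Several ingredients have precedents. Our submartingale extends to arbitrary histories the scale function used in the proof of~\cite[Theorem~2.5]{EM}. Our Lyapunov functions are nonlinear relatives of the general relative entropy for renewal equations~\cite{MMP}. The proof of Lemma~\ref{lem:flat} imitates Oleinik's one-sided estimate for conservation laws~\cite{Oleinik}. Averaging a fast variable up to a telescoping term is a standard device; see~\cite{EN} for two-timescale limits in population genetics.

\subsection{Phases of fixation of a mutation}

In~\cite{EM} the invasion is split into a branching phase and a diffusion phase, and the passage between them is not analysed. We make no such split. A single approximate martingale is followed from the first mutant until absorption, and its error is measured against the total sampling variance accumulated along the way. Starting from one mutant, this variance has expectation of order $1/N$, which gives the required precision.

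\medskip\noindent\textbf{Structure of the paper:}
Section~\ref{sec:results} contains the model and the results. Section~\ref{sec:reduction} develops the exact identities and the averaging principle. These are applied to finite mean in Section~\ref{sec:finite} and to infinite mean in Section~\ref{sec:infinite}. Two deterministic results on renewal sequences are proved in Section~\ref{sec:technical}.

\medskip\noindent\textbf{Notation:}
We write $\mathcal F_n$ for the information up to generation $n$, and $\E_n$ for conditional expectation given $\mathcal F_n$. Constants $C,c>0$ may change from line to line. They may depend on the germination law and on fixed test functions, but never on $N$, the initial history or a stopping time. Finally $a_+=\max(a,0)$.

\section{Model description and main results}\label{sec:results}

\subsection{Wright--Fisher model with seed bank}

Let $b=(b_i)_{i\ge0}$ be a probability distribution with $0<b_0<1$. A proportion $b_i$ of the seeds of a mutant plant is dormant for $i$ generations, while wild type seeds are never dormant. Put
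\[
\eta=1-b_0,\qquad \bar b_i=\sum_{j\ge i}b_j,\qquad B=\sum_{i\ge1}ib_i=\sum_{i\ge1}\bar b_i\in(0,\infty].
\]
We call $b$ a \emph{two-point law} if $b_K=\eta$ for some $K\ge1$.

Let $x_n$ be the proportion of mutants among the $N$ plants of generation $n$. Given a history $(x_n)_{n\le0}$ in $[0,1]$, the process evolves by
\begin{equation}\label{eq:model}
Nx_{n+1}\,\big|\,\mathcal F_n\sim\mathrm{Bin}(N,p_n),\qquad
p_n=\frac{m_n}{1-x_n+m_n},\qquad m_n=\sum_{i\ge0}b_ix_{n-i}.
\end{equation}
When $b$ has bounded support this is the model of~\cite[Section~2.1]{EM}. Define
\[
R_n=\sum_{i\ge1}\bar b_i\,x_{n-i},\qquad H_n=(1-x_n)e^{-R_n}.
\]
Thus $R_n$ measures the stock of mutant seeds left by earlier generations. We only consider histories with $R_0<\infty$.

Let $\Fix$ be the event that $x_n=1$ for all large $n$, and $\Loss$ the event that $x_n=0$ for all large $n$. Almost surely one of them occurs (Lemma~\ref{lem:exact}). Let $\pi_N=\PP(\Fix)$ for a \emph{single mutant}, that is, for $x_0=1/N$ and $x_n=0$ for $n<0$.

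\begin{theorem}\label{thm:exact}
For every $b$, $N$ and initial history, $\PP(\Fix)\le1-H_0$. For $N\ge2$ we have $\pi_N<1/N$. If $b_0\ge1/2$, then also $\pi_N\ge1/(N(1+B/2))$.
\end{theorem}

To state the asymptotic results, fix $y\in[0,1]$, which stands for the proportion of wild type plants. Define a renewal sequence by $u_n=0$ for $n<0$, $u_0=1$ and
\[
u_{n+1}=(1-y)u_n+y\sum_{i\ge0}b_iu_{n-i}\qquad(n\ge0).
\]
This is the response of the linearised mean dynamics to a unit impulse. Set
\begin{equation}\label{eq:Q}
Q(y)=\sum_{n\ge0}(u_{n+1}-u_n)^2,\qquad
\beta(z)=\sum_{i\ge1}b_i(z+\dots+z^i).
\end{equation}
The series $\beta$ converges on the closed unit disc, except at $z=1$ when $B=\infty$.

\begin{proposition}\label{prop:Q}
The function $Q$ is continuous on $[0,1]$, and
\begin{equation}\label{eq:Qint}
Q(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\left|\frac{y\beta(e^{\mathrm i\theta})}{1+y\beta(e^{\mathrm i\theta})}\right|^2d\theta .
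\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item For $y>0$,
\[
\eta^2y^2\le Q(y)\le\frac{\eta y}{1-\eta y}\cdot\frac{By}{1+By},
\]
where the last factor is $1$ if $B=\infty$. The upper bound is an equality for two-point laws.
\item If $B<\infty$, then $Q(y)/y^2$ extends to a smooth function on $[0,1]$.
\item If $b_1\ge b_2\ge\cdots$, then $Q$ is nondecreasing.
\end{enumerate}
\end{proposition}

\subsection{Finite mean germination time}

When $B<\infty$, let $\pi_N^*=\PP(\Loss)$ for a \emph{single revertant}, that is, for $x_0=1-1/N$ and $x_n=1$ for $n<0$. Put
\[
I(y)=\int_y^1Q(w)\Big(B+\frac1w\Big)\,dw .
\]
The following is our main result.

\begin{theorem}\label{thm:fix}
If $B<\infty$, then $N\pi_N\to\Pi$ and $N\pi_N^*\to\Pi^*$ as $N\to\infty$, where
\[
\Pi=\left(\int_0^1(1+By)\,e^{I(y)-B(1-y)}\,dy\right)^{-1},\qquad \Pi^*=e^{I(0)-B}\,\Pi .
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
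Let $B<\infty$.
\begin{enumerate}[(i)]
\item We have
\[
1>\Pi\ge\left(\int_0^1(1+By)\,e^{-2B(1-y)}\Big(\frac{1-\eta y}{b_0}\Big)^{B/\eta}dy\right)^{-1},
\]
with equality on the right for two-point laws.
\item The infimum of $\Pi$ over all laws with finite mean and given $b_0$ is $(2-1/b_0)_+$.
\item We have $\log(\Pi/\Pi^*)\ge B\,(2+\eta^{-1}\log b_0)$, with equality for two-point laws. In particular, $\Pi>\Pi^*$ for all laws with given $b_0$ if and only if $b_0>b_*$, where $b_*\approx0.2032$ is the root in $(0,1)$ of $\log b_*=-2(1-b_*)$.
\end{enumerate}
\end{corollary}

For example, $b_0=b_1=1/2$ gives $\Pi=(3/2-1/e)^{-1}\approx0.883$. The bound in~\cite[Theorem~2.5]{EM}, with the initial value chosen there, is $(1+B)^{-2}$ times the neutral probability to first order in the initial frequency. In this example the factor is $4/9$. That bound therefore does not carry over to the individual-based model, as the last assertion of Theorem~\ref{thm:exact} already shows.

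\begin{theorem}\label{thm:diff}
Let $B<\infty$. Suppose that for each $n\le0$ the initial value $x_n$ converges to the same number $x_*$ as $N\to\infty$. Then $(x_{\lfloor Nt\rfloor})_{t\ge0}$ converges in distribution, in the Skorokhod space, to the diffusion on $[0,1]$ started from $x_*$ and satisfying, with $Y=1-X$,
\begin{equation}\label{eq:SDE}
dX=\frac{XY}2\left[\frac{B(2+BY)}{(1+BY)^3}-\frac{Q(Y)}{Y(1+BY)}\right]dt+\frac{\sqrt{XY}}{1+BY}\,dW .
\end{equation}
\end{theorem}

\begin{remark}
The noise in~\eqref{eq:SDE} agrees with~\cite[Theorem~2.3]{EM}, but the drift does not. For $b_1=\eta=B$, the square bracket and its counterpart in~\cite{EM} are respectively
\[
\frac{2B(1-BY-B^2Y^2)}{(1-BY)(1+BY)^3}\qquad\text{and}\qquad\frac{B(2-B^2Y^2)}{(1+BY)^3}.
\]
The second is always positive, whereas the first is negative when $BY>(\sqrt5-1)/2$.

The reason is the following. In the notation of~\cite{EM}, the mean dynamics of the chain is the map $\boldsymbol x\mapsto\boldsymbol x+\mathbf F(\boldsymbol x)$, while the projection $\boldsymbol\Phi$ used there is constant along solutions of $\dot{\boldsymbol x}=\mathbf F(\boldsymbol x)$. The difference $\boldsymbol\Phi(\boldsymbol x+\mathbf F(\boldsymbol x))-\boldsymbol\Phi(\boldsymbol x)$ is quadratic in $\mathbf F$. It is typically of order $1/N$, and so it contributes to the drift over $N$ generations. This does not affect the results on differential equations in~\cite[Theorems~3.2 and~3.3]{EM}.
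\end{remark}

\subsection{Infinite mean germination time}

When $B=\infty$, a large seed bank builds up while the mutants are still rare, and the constant depends only on $Q(1)$.

\begin{theorem}\label{thm:inf}
Let $B=\infty$ and $\kappa=1-Q(1)$, and start from a single mutant.
\begin{enumerate}[(i)]
\item For every $r>0$,
\[
\lim_{N\to\infty}N\,\PP\Big(\sup_nR_n>r\Big)=\frac{\kappa}{1-e^{-\kappa r}},
\]
where the right-hand side means $1/r$ if $\kappa=0$. Consequently $\limsup_N N\pi_N\le\kappa_+$.
\item If $Q(1)\ge1$ or $\max_{[0,1]}Q<1$, then $N\pi_N\to\kappa_+$. One of these two conditions holds whenever $b_0\ge1/2$, and whenever $b_1\ge b_2\ge\cdots$.
\end{enumerate}
\end{theorem}

Both regimes occur. If $\sum_ib_iz^{i+1}=1-(1-z)^\alpha$ with $0<\alpha<1$, then $(b_i)$ is decreasing and $1+\beta(z)=(1-z)^{\alpha-1}$, so
\[
N\pi_N\to2-\frac{\Gamma(3-2\alpha)}{\Gamma(2-\alpha)^2}>0 .
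\]
If instead $b_0=0.1$, $b_1=0.8$ and $B=\infty$, the first two terms in~\eqref{eq:Q} give $Q(1)>1$, so $\pi_N=o(1/N)$.

\begin{remark}
One case is left open. For a law with $B=\infty$ and $Q(1)<1\le\max Q$ we prove only part~(i). We know of no such law. There is none if $Q$ is always nondecreasing, which we expect but have not proved.
\end{remark}

\section{Dimension reduction for the discrete dynamics}\label{sec:reduction}

\subsection{Exact identities}

For $n\in\mathbb Z$, define $m_n$ and $p_n$ as in~\eqref{eq:model}, and put
\begin{gather*}
y_n=1-x_n,\qquad D_n=m_n-x_n,\qquad \lambda_n=1-p_n=\frac{y_n}{1+D_n},\qquad v_n=\frac{p_n\lambda_n}N,\\
G_n=\sum_{i\ge1}b_i(x_{n-i}-x_n)^2,\qquad \Delta_n=x_n-x_{n-1},\qquad \xi_n=x_n-p_{n-1}.
\end{gather*}
Then $b_0\le1+D_n\le2$ and $D_n^2\le\eta G_n$, and
\begin{equation}\label{eq:step}
\Delta_{n+1}=\lambda_nD_n+\xi_{n+1},\qquad \lambda_n-y_n=-\lambda_nD_n .
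\end{equation}
For $n\ge0$, the moments of the binomial distribution give
\[
\E_n\xi_{n+1}=0,\quad \E_n\xi_{n+1}^2=v_n,\quad \E_n\xi_{n+1}^4\le2v_n/N,\quad \E_n|\xi_{n+1}|^3\le2v_n/\sqrt N .
\]
Since $\bar b_i-\bar b_{i+1}=b_i$, any function with $|\phi(x)|\le Cx$ satisfies
\begin{equation}\label{eq:parts}
\sum_{i\ge1}\bar b_i\phi(x_{n+1-i})-\sum_{i\ge1}\bar b_i\phi(x_{n-i})=\sum_{i\ge1}b_i\big(\phi(x_n)-\phi(x_{n-i})\big).
\end{equation}
Besides $H_n$, we use the functional
\[
\Lambda_n=x_n+\sum_{i\ge1}\bar b_i\big(x_{n-i}-\tfrac12x_{n-i}^2\big).
\]

\begin{lemma}\label{lem:exact}
For $n\ge0$ we have $R_{n+1}=R_n-D_n$ and
\begin{align}
H_{n+1}-H_n&=e^{-R_n}\lambda_n\big(e^{D_n}-1-D_n\big)-e^{-R_{n+1}}\xi_{n+1},\label{eq:H}\\
\Lambda_{n+1}-\Lambda_n&=\tfrac12G_n-\lambda_nD_n^2+\xi_{n+1}.\label{eq:Lambda}
\end{align}
Almost surely $\Fix$ or $\Loss$ occurs, and $H_n\to\one_{\Loss}$.
\end{lemma}

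\begin{proof}
The first identity is~\eqref{eq:parts} with $\phi(x)=x$. It gives $H_{n+1}=(\lambda_n-\xi_{n+1})e^{-R_n+D_n}$, while $H_n=\lambda_n(1+D_n)e^{-R_n}$. This proves~\eqref{eq:H}. For $\phi(x)=x-x^2/2$, the right-hand side of~\eqref{eq:parts} equals $-y_nD_n+G_n/2$. Adding $\Delta_{n+1}$ and using~\eqref{eq:step} proves~\eqref{eq:Lambda}.

If $x_n=1$, then $p_n=1$. If $x_n\ge1/N$, then $x_{n+1}=1$ with conditional probability at least $(b_0/2N)^N$. By the conditional Borel--Cantelli lemma, $\Fix$ occurs almost surely on the complement of $\Loss$. On $\Loss$ we have $R_n\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $R_{n+1}$ is $\mathcal F_n$-measurable, \eqref{eq:H} shows that $H$ is a bounded submartingale. Hence $\PP(\Loss)\ge H_0$. For a single mutant, $H_0=1-1/N$ and $D_0=-\eta/N\ne0$. If $N\ge2$ then $\lambda_0>0$, so the inequality is strict.

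If $\eta\le1/2$ and $B<\infty$, then~\eqref{eq:Lambda} and $D_n^2\le\eta G_n$ show that $\Lambda$ is a bounded submartingale. It starts at $1/N$ and converges to $(1+B/2)\one_{\Fix}$. For $B=\infty$ the lower bound is trivial.
\end{proof}

\subsection{Distance from the constant histories}

Let $w_i=\sum_{j=0}^ib_j2^{j-i}$. Then $w_i=b_i+w_{i-1}/2>0$ for $i\ge1$, and $\sum_{i\ge0}w_i=2$. We measure the \emph{roughness} of the history at time $n$ by
\[
\varrho_n=\sum_{i\ge0}w_i(x_{n-i}-x_n)^2 .
\]
Clearly $G_n\le\varrho_n\le2$ and $\Delta_n^2\le\varrho_n/w_1$. Since $w_i\le2w_{i+1}$, we also have $\varrho_{n-1}\le4\varrho_n+4\Delta_n^2\le C\varrho_n$. Hence, for each fixed $k\ge0$,
\begin{equation}\label{eq:local}
G_{n-k}+D_{n-k}^2+\Delta_{n-k}^2+\xi_{n-k}^2\le C_k\,\varrho_n .
\end{equation}
We write $o_\varrho$ for any quantity bounded in absolute value by $f(\varrho_n)$, where $f$ is a fixed bounded function with $f(a)\to f(0)=0$ as $a\to0$. For a stopping time $\tau$, put
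\[
\Sigma(\tau)=\E\sum_{n<\tau}(\varrho_n+v_n).
\]
Here and below, sums over $n<\tau$ start at $n=0$.

\begin{lemma}\label{lem:apriori}
For every bounded stopping time $\tau$,
\begin{equation}\label{eq:SigmaG}
\Sigma(\tau)\le C\Big(\varrho_0+\E\sum_{n<\tau}(G_n+v_n)\Big).
\end{equation}
If $R_n\le r$ for all $n<\tau$, then
\begin{equation}\label{eq:apriori}
\Sigma(\tau)\le C_r\Big(\varrho_0+\E[H_\tau+H_\tau^2]-H_0-H_0^2+(\E\Lambda_\tau-\Lambda_0)_+\Big).
\end{equation}
\end{lemma}

\begin{proof}
The recursion for $w_i$ gives
\[
\varrho_{n+1}=G_{n+1}+\tfrac12\sum_{i\ge0}w_i(x_{n-i}-x_{n+1})^2\le G_{n+1}+\tfrac34\varrho_n+3\Delta_{n+1}^2 .
\]
Summing and using $\E_n\Delta_{n+1}^2\le G_n+v_n$ proves~\eqref{eq:SigmaG}.

If $R_n\le r$, then~\eqref{eq:H} gives
\[
\E_nH_{n+1}-H_n\ge c\,e^{-r}\lambda_nD_n^2,\qquad \E_nH_{n+1}^2-H_n^2\ge e^{-2r-2}v_n .
\]
This bounds $\E\sum_{n<\tau}(\lambda_nD_n^2+v_n)$. Identity~\eqref{eq:Lambda} then bounds $\E\sum_{n<\tau}G_n$.
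\end{proof}

The next lemma takes the place of a spectral gap.

\begin{lemma}\label{lem:flat}
For every $a>0$ there is $C_a$ such that, for every bounded stopping time $\tau$,
\[
\E\,\#\{0\le n\le\tau:\varrho_n>a\}\le C_a\big(\varrho_0+\Sigma(\tau)/N\big).
\]
\end{lemma}

\begin{proof}
We first show that a sequence $(x_n)_{n\in\mathbb Z}$ in $[0,1]$ with $\xi_n=0$ for all $n$ is constant. For such a sequence $\Delta_{n+1}=y_{n+1}D_n$. Substituting this into $D_{n+1}-D_n=\sum_{i\ge1}b_i\Delta_{n+1-i}-\eta\Delta_{n+1}$ gives
\[
D_{n+1}=(1-\eta y_{n+1})D_n+\sum_{i\ge1}b_i\,y_{n+1-i}\,D_{n-i}.
\]
The coefficients on the right are nonnegative and add up to $1-D_{n+1}$. With $d=\sup_nD_n$, we obtain $D_{n+1}\le(1-D_{n+1})d$. Hence $d\le(1-d)d$, that is, $d=0$. The sequence is therefore nonincreasing, which in turn gives $D_n=\sum_ib_i(x_{n-i}-x_n)\ge0$. So $D_n=0$ for all $n$, and the sequence is constant.

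It follows that there is $M=M(a)$ such that $\varrho_n\le a$ whenever $|\xi_k|\le1/M$ for all $n-M<k\le n$. Indeed, $\xi_k$ and $\varrho_n$ are continuous functions of the history in the product topology. If no such $M$ existed, compactness would give a history $(x_k)_{k\le0}$ with $\varrho_0\ge a$ and all $\xi_k=0$. Continuing it by $x_{k+1}=p_k$ would contradict the first paragraph.

The number to be estimated is thus at most $M\,\#\{-M<k\le\tau:|\xi_k|>1/M\}$. By~\eqref{eq:local}, the indices $k\le0$ contribute at most $C_a\varrho_0$. For $k\ge1$, use $\PP(|\xi_k|>1/M\mid\mathcal F_{k-1})\le2M^4v_{k-1}/N$.
\end{proof}

\subsection{An averaging principle}

Consider bounded random variables $(Z_n)_{n\ge0}$, defined for every $N$ and every initial history. We call them \emph{negligible} if for each $\delta>0$ there are $C_\delta$ and $N_\delta$ such that
\begin{equation}\label{eq:negl}
\Big|\E\sum_{n<\tau}Z_n\Big|\le\delta\,\Sigma(\tau)+C_\delta(\varrho_0+\E\varrho_\tau)
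\end{equation}
for all $N\ge N_\delta$, all initial histories and all bounded stopping times $\tau$. We write $X_n\simeq Y_n$ if $X_n-Y_n$ is negligible, and $X_n\preceq Y_n$ if $X_n\le Y_n+Z_n$ for some negligible $Z_n$. Negligible sequences form a vector space, which contains the martingale differences. Also, if $\pm X_n\preceq\delta(\varrho_n+v_n)$ for every $\delta>0$, then $X_n\simeq0$.

A \emph{weight} is a sequence $\varphi_n=\varphi(x_n,R_n)$, where $\varphi$ is bounded and uniformly continuous on $[0,1]\times[0,\infty)$.

\begin{lemma}\label{lem:negl}
\begin{enumerate}[(i)]
\item If $|Z_n|\le o_\varrho\,(\varrho_n+v_n)+Cv_n/\sqrt N$, then $Z_n\simeq0$.
\item If $\varphi_n$ is a weight and $|Y_n|\le C\varrho_n$, then $\varphi_nY_{n+1}\simeq\varphi_nY_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $a$ so that the factor $o_\varrho$ is at most $\delta/2$ when $\varrho_n\le a$, and count the other times by Lemma~\ref{lem:flat}. For (ii), on $\{\tau\ge1\}$ we have
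\[
\sum_{n<\tau}\varphi_n(Y_{n+1}-Y_n)=\varphi_{\tau-1}Y_\tau-\varphi_0Y_0+\sum_{1\le n<\tau}(\varphi_{n-1}-\varphi_n)Y_n .
\]
Since $|\Delta_n|+|R_n-R_{n-1}|\le C\sqrt{\varrho_n}$, we have $\varphi_{n-1}-\varphi_n=o_\varrho$, and (i) applies.
\end{proof}

For $J\ge1$ and $|z|=1$, let
\[
\beta_J(z)=\sum_{i=1}^Jb_i(z+\dots+z^i),\qquad \Omega_J(z)=\sum_{i=1}^Jb_i\,|1+z+\dots+z^{i-1}|^2 .
\]
The following approximate inverse is constructed in Section~\ref{sec:technical}. Here $\|P\|_2^2$ denotes the sum of the squared coefficients of $P$.

\begin{lemma}\label{lem:inverse}
Let $y\in(0,1]$ and $\delta>0$. There is a Laurent polynomial $P$ with real coefficients such that $\big|\|P\|_2^2-1-Q(y)\big|\le\delta$ and, for all sufficiently large $J$,
\[
|1-P\,(1+y\beta_J)|^2\le\delta^2(1+\Omega_J)\qquad\text{on the unit circle.}
\]
\end{lemma}

\begin{proposition}\label{prop:avg}
For every germination law and every weight,
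\[
\varphi_n\lambda_n^2D_n^2\simeq\varphi_nQ(y_n)v_n .
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. We show that each $y_*\in[0,1]$ has a neighbourhood $U$ such that
\begin{equation}\label{eq:localclaim}
\pm\varphi_n\big(\lambda_n^2D_n^2-Q(y_n)v_n\big)\preceq C\delta\,\varphi_n(\varrho_n+v_n)
\end{equation}
for every nonnegative weight that vanishes unless $y_n\in U$, where $C$ depends only on $b$. A finite partition of unity then gives~\eqref{eq:localclaim} for all nonnegative weights. Since $\delta$ is arbitrary, the proposition follows.

For $y_*=0$ take $U=[0,\delta)$, and use $\lambda_n\le y_n/b_0$ and $Q(y)\le y/b_0$. Now let $y_*>0$, and take $P$ from Lemma~\ref{lem:inverse} for $y_*$ and $\delta$. Choose $M\ge0$ so that $\widetilde P=z^MP$ is a polynomial. A polynomial $c=\sum_ic_iz^i$ acts on sequences by $(c\Delta)_n=\sum_ic_i\Delta_{n-i}$. Put
\[
X_n=\Delta_{n-M},\qquad Y_n=(\widetilde P\xi)_n,\qquad e=(1+y_*\beta_J)\Delta .
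\]

\smallskip\noindent\emph{Step (i): $X$ is close to $\widetilde Pe$.}
By Lemma~\ref{lem:negl}(ii) and~\eqref{eq:local}, every real polynomial $c$ satisfies
\begin{equation}\label{eq:symbol}
\varphi_n(c\Delta)_n^2\simeq\varphi_n\sum_{j\in\mathbb Z}\gamma_j\,\Delta_n\Delta_{n-|j|},
\end{equation}
where the $\gamma_j$ are the Fourier coefficients of $|c|^2$. By the Fej\'er--Riesz theorem, a nonnegative even trigonometric polynomial is the squared modulus of a real polynomial. So, for large $J$, there is a real polynomial $c$ with
\[
|z^M-\widetilde P(1+y_*\beta_J)|^2+|c|^2=\delta^2(1+\Omega_J).
\]
Apply~\eqref{eq:symbol} to each squared modulus in this identity, and note that $((1+\dots+z^{i-1})\Delta)_n=x_n-x_{n-i}$. Dropping the square that comes from $c$, we obtain
\[
\varphi_n\big(X_n-(\widetilde Pe)_n\big)^2\preceq\delta^2\varphi_n(\Delta_n^2+G_n)\le C\delta^2\varphi_n\varrho_n .
\]

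\smallskip\noindent\emph{Step (ii): $\widetilde Pe$ is close to $Y$.}
By~\eqref{eq:step},
\[
e_{k+1}-\xi_{k+1}=(\lambda_k-y_*)D_k+y_*\sum_{i>J}b_i(x_{k-i}-x_k).
\]
The last sum is at most $(\bar b_{J+1}G_k)^{1/2}$ in absolute value. Hence, by~\eqref{eq:local},
\[
|(\widetilde Pe)_n-Y_n|\le C_P\big(|y_n-y_*|+\bar b_{J+1}^{1/2}+\sqrt{\varrho_n}\big)\sqrt{\varrho_n},
\]
where $C_P$ does not depend on $J$. Choose $J$ large and $U$ small, so that $C_P(|y-y_*|+\bar b_{J+1}^{1/2})\le\delta$ and $|Q(y)-Q(y_*)|\le\delta$ for $y\in U$. Step (i) and Lemma~\ref{lem:negl}(i) then give
\begin{equation}\label{eq:XY}
\varphi_n(X_n-Y_n)^2\preceq C\delta^2\varphi_n\varrho_n .
\end{equation}

\smallskip\noindent\emph{Step (iii): the two squares.}
By Lemma~\ref{lem:negl}(ii) and~\eqref{eq:step},
\[
\varphi_nX_n^2\simeq\varphi_n\Delta_{n+1}^2\simeq\varphi_n(\lambda_n^2D_n^2+v_n)\le\varphi_n(\varrho_n+v_n).
\]
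In the same way, $\varphi_n\xi_{n-i}\xi_{n-j}\simeq\varphi_n\xi_{n+1}\xi_{n+1-|i-j|}$ for $i,j\ge0$. The right-hand side is a martingale difference if $i\ne j$, and differs from $\varphi_nv_n$ by one if $i=j$. Therefore $\varphi_nY_n^2\simeq\|P\|_2^2\,\varphi_nv_n$. Finally,
\[
|X_n^2-Y_n^2|\le\delta X_n^2+2\delta^{-1}(X_n-Y_n)^2 .
\]
Together with~\eqref{eq:XY} and the choice of $P$ and $U$, this proves~\eqref{eq:localclaim}.
\end{proof}

We can now expand functions of $H_n$. Below, $Q(y)/y$ is read as $0$ at $y=0$.

\begin{corollary}\label{cor:ito}
Let $F\in C^3[0,1]$ and $a\in(0,1)$. Then
\begin{equation}\label{eq:ito}
F(H_{n+1})-F(H_n)\simeq\frac12e^{-2R_n}v_n\Big(F''(H_n)+F'(H_n)\,e^{R_n}\frac{Q(y_n)}{y_n}\Big)+\mathcal E_n ,
\end{equation}
where $|\mathcal E_n|\le C\one_{\{y_n<a\}}\big(y_n\varrho_n+v_nQ(y_n)/y_n\big)$ and $C$ does not depend on $a$.
\end{corollary}

\begin{proof}
By~\eqref{eq:H} and Taylor's formula,
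\[
\E_nF(H_{n+1})-F(H_n)=\tfrac12F'(H_n)e^{-R_n}\lambda_nD_n^2+\tfrac12F''(H_n)e^{-2R_n}v_n+O\big(|D_n|^3+|D_n|v_n+v_n/\sqrt N\big).
\]
The error is negligible. Since $y_n=\lambda_n(1+D_n)$,
\[
\lambda_nD_n^2=\frac{(1+D_n)\lambda_n^2D_n^2}{y_n\vee a}+\Big(1-\frac{y_n}{y_n\vee a}\Big)\lambda_nD_n^2 .
\]
In the first term the factor $1+D_n$ can be dropped, and Proposition~\ref{prop:avg} applies with the weight $F'(H_n)e^{-R_n}/(y_n\vee a)$. The second term, and the error in replacing $y_n\vee a$ by $y_n$, make up $\mathcal E_n$.
\end{proof}

\section{Analysis for finite mean germination time}\label{sec:finite}

Throughout this section $B<\infty$. The map $h(x)=(1-x)e^{-Bx}$ is a decreasing diffeomorphism of $[0,1]$. Define $g$ and $\sigma^2$ on $[0,1]$ by
\[
g(h(x))=\frac{Q(1-x)}{h(x)},\qquad \sigma^2(h(x))=x(1-x)e^{-2Bx}.
\]
Both are smooth, the first by Proposition~\ref{prop:Q}(ii). We have
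\[
|R_n-Bx_n|\le\sum_{i\ge1}\bar b_i\min\big(1,\sqrt{\varrho_n/w_i}\big)=o_\varrho ,
\]
and so $H_n=h(x_n)+o_\varrho$. Since $Q(y)\le Cy^2$, the error in~\eqref{eq:ito} is at most $Ca(\varrho_n+v_n)$, and $a$ is arbitrary. Hence, for $F\in C^3[0,1]$,
\begin{equation}\label{eq:itofinite}
F(H_{n+1})-F(H_n)\simeq\tfrac12e^{-2R_n}v_n\,(F''+gF')(H_n).
\end{equation}

\subsection{Fixation probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $S$ solve $S''+gS'=0$ with $S(0)=0$ and $S(1)=1$. Since $h'(x)=-(1+B(1-x))e^{-Bx}$, a change of variables gives $\int_{h(x)}^1g=I(1-x)$. Thus $S'(h(x))=S'(1)e^{I(1-x)}$. The condition $\int_0^1S'=1$ now yields $S'(1)=\Pi$ and $S'(0)=\Pi e^{I(0)}$.

Apply~\eqref{eq:itofinite} to $S$, take $\tau=t$ in~\eqref{eq:negl}, and let $t\to\infty$. By Lemma~\ref{lem:exact}, $\varrho_t\to0$ and $S(H_t)\to\one_{\Loss}$ almost surely. Hence, for $N\ge N_\delta$,
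\begin{equation}\label{eq:master}
|\PP(\Loss)-S(H_0)|\le\delta\,\Sigma(\infty)+C_\delta\varrho_0 .
\end{equation}
For both initial conditions $\varrho_0\le2/N^2$, and~\eqref{eq:apriori} applies with $r=B$.

For a single mutant, $H_0=1-1/N$ and $\E\Lambda_t\to(1+B/2)\pi_N\le C/N$. So $\Sigma(\infty)\le C/N$. As $\delta$ is arbitrary,
\[
\pi_N=1-S(1-1/N)+o(1/N)=\Pi/N+o(1/N).
\]

For a single revertant, $H_0=e^{-B}/N$, $\E[H_t+H_t^2]\le2\pi_N^*$ and $\Lambda_t-\Lambda_0\le1/N$. So $\Sigma(\infty)\le C(\pi_N^*+1/N)$. One small value of $\delta$ in~\eqref{eq:master} shows that $\pi_N^*=O(1/N)$. Letting $\delta\to0$ then gives $N\pi_N^*\to e^{-B}S'(0)=\Pi^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By Proposition~\ref{prop:Q}(i),
\[
I(y)\le B\int_y^1\frac{\eta w}{1-\eta w}\,dw=-B(1-y)+\frac B\eta\log\frac{1-\eta y}{b_0},
\]
with equality for two-point laws. This gives (iii) and the lower bound in (i). The previous proof shows that
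\[
\Pi^{-1}=\int_0^1\exp\Big(\int_s^1g\Big)\,ds .
\]
Since $g>0$ on $(0,1]$, we have $\Pi<1$. Since $g(s)\le\eta/(b_0s)$, we have $\Pi\ge(1-\eta/b_0)_+=(2-1/b_0)_+$.

Finally, take two-point laws with $b_0$ fixed and $K\to\infty$. For $s\in(0,1]$ we have $h^{-1}(s)\le B^{-1}\log(1/s)\to0$, so $g(s)\to\eta/(b_0s)$. Fatou's lemma gives $\liminf\Pi^{-1}\ge\int_0^1s^{-\eta/b_0}ds$, which proves (ii).
\end{proof}

\subsection{The diffusion limit}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By~\eqref{eq:apriori}, $\Sigma(\infty)\le C$ for every initial history. The hypothesis gives $\varrho_0\to0$ and $H_0\to h(x_*)$. Lemma~\ref{lem:flat} therefore shows that $\sup_{n\ge0}\varrho_n\to0$ in probability.

Let $\mathcal AF=\frac12\sigma^2(F''+gF')$, and note that $Ne^{-2R_n}v_n=\sigma^2(H_n)+o_\varrho$. Fix $T>0$ and $F\in C^3[0,1]$, and let $\tau_1\le\tau_2\le NT$ be stopping times. We apply~\eqref{eq:itofinite} to the process restarted from its history at time $\tau_1$. This gives
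\begin{equation}\label{eq:mp}
\E\left|\E\Big[F(H_{\tau_2})-F(H_{\tau_1})-\frac1N\sum_{\tau_1\le n<\tau_2}\mathcal AF(H_n)\,\Big|\,\mathcal F_{\tau_1}\Big]\right|\longrightarrow0,
\end{equation}
uniformly in $\tau_1$ and $\tau_2$.

Taking $F(s)=s$ and $F(s)=s^2$, we get $\E(H_{\tau_2}-H_{\tau_1})^2\le C\,\E[\tau_2-\tau_1]/N+o(1)$. By Aldous's criterion~\cite{Aldous}, $(H_{\lfloor Nt\rfloor})_{t\ge0}$ is tight. Its jumps are at most $C\sup_n\sqrt{\varrho_n}$, so every limit point is continuous. By~\eqref{eq:mp}, every limit point solves the martingale problem for $\mathcal A$. This problem has a unique solution by the Yamada--Watanabe theorem~\cite{YW}, because $\sigma$ is $\frac12$-H\"older and $\sigma^2g$ is Lipschitz.

Since $x_n=h^{-1}(H_n)+o_\varrho$, the process $(x_{\lfloor Nt\rfloor})$ converges to the image of this diffusion under $h^{-1}$. With $y=1-x$, we have $h'(x)=-(1+By)e^{-Bx}$ and $h''(x)=B(2+By)e^{-Bx}$. By It\^o's formula, the image has variance $\sigma^2/h'^2$ and drift $\sigma^2g/(2h')-\sigma^2h''/(2h'^3)$. These are the coefficients in~\eqref{eq:SDE}.
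\end{proof}

\section{Analysis for infinite mean germination time}\label{sec:infinite}

Throughout this section $B=\infty$, so that $R_n\to\infty$ on $\Fix$. Let $\tau_r=\inf\{n\ge0:R_n>r\}$.

\subsection{Building up a seed bank}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(i)]
For every $J$ we have $R_n\ge\sum_{i=1}^J\bar b_i\big(x_n-\sqrt{\varrho_n/w_i}\big)$. Since $\sum_i\bar b_i=\infty$, it follows that
\begin{equation}\label{eq:rare}
x_n=o_\varrho\qquad\text{on }\{R_n\le r+1\}.
\end{equation}
Choose $F\in C^3[0,1]$ with $F(s)=\int_s^1t^{-Q(1)}dt$ for $s\ge e^{-r-1}$. In that range $F''(s)+F'(s)Q(1)/s=0$. Take $a=1/2$ in~\eqref{eq:ito}. By~\eqref{eq:rare} and the continuity of $Q$, the right-hand side of~\eqref{eq:ito} is $o_\varrho\,(\varrho_n+v_n)$ on $\{R_n\le r\}$. Hence, for bounded stopping times $\tau\le\tau_r$ and $N\ge N_\delta$,
\begin{equation}\label{eq:stopped}
|\E F(H_\tau)-F(H_0)|\le\delta\,\Sigma(\tau)+C_\delta(\varrho_0+\E\varrho_\tau).
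\end{equation}

For such $\tau$ we have $R_\tau\le r+1$, so $\Lambda_\tau\le x_\tau+R_\tau\le C_r(1-H_\tau)$. Also $\E[1-H_\tau]\le1/N$, because $H$ is a submartingale. This inequality and~\eqref{eq:apriori} give
\[
\PP(\tau_r<\infty)\le C_r/N,\qquad \Sigma(\tau_r)\le C_r/N .
\]
By Lemma~\ref{lem:flat}, for each $a>0$ the probability that $\tau_r<\infty$ and $\varrho_{\tau_r}>a$ is $O(N^{-2})$. At time $n=\tau_r$, both $x_n$ and $R_n-r$ are $o_\varrho$, the latter because $0<R_n-r\le|D_{n-1}|$. Consequently
\[
\E\big[\varrho_{\tau_r}+|F(H_{\tau_r})-F(e^{-r})|\,;\,\tau_r<\infty\big]=o(1/N).
\]

On $\{\tau_r=\infty\}$ the event $\Loss$ occurs, so $F(H_t)\to0$ and $\varrho_t\to0$. Take $\tau=\tau_r\wedge t$ in~\eqref{eq:stopped} and let $t\to\infty$. Since $F(H_0)=1/N+o(1/N)$, we obtain
\[
N\,\PP(\tau_r<\infty)\to\frac1{F(e^{-r})}=\frac\kappa{1-e^{-\kappa r}} .
\]
Finally $\Fix\subset\{\tau_r<\infty\}$, and the right-hand side tends to $\kappa_+$ as $r\to\infty$.
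\end{proof}

\subsection{From a large seed bank to fixation}

\begin{lemma}\label{lem:escape}
Suppose that $\max Q<1$. There are $c,C,N_0$ such that $\PP(\Loss)\le Ce^{-cR_0}$ for all $N\ge N_0$ and all initial histories.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ with $(1+\gamma)\max Q<1$, and put
\[
\psi(x)=\log\frac{1+\gamma}{1+\gamma-x},\qquad \phi(x)=x-\gamma\psi(x),\qquad V_n=\psi(x_n)+\sum_{i\ge1}\bar b_i\phi(x_{n-i}).
\]
The function $\phi$ is increasing and concave, with $\phi(1)x\le\phi(x)\le x$. Hence $V_n\ge\phi(1)R_n$. Moreover $V_n\to\infty$ on $\Fix$, and $V_n\to0$ on $\Loss$.

\smallskip\noindent\emph{Step (i): the drift of $V$.}
By~\eqref{eq:parts},
\begin{equation}\label{eq:V}
V_{n+1}-V_n=\psi(x_{n+1})-\psi(x_n)-D_n+\gamma\sum_{i\ge0}b_i\big(\psi(x_{n-i})-\psi(x_n)\big).
\end{equation}
In particular, the increments of $V$ are bounded. We have $\psi'(x_n)=1/(y_n+\gamma)$, so the first-order terms in the Taylor expansion of $\E_nV_{n+1}-V_n$ add up to
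\[
\frac{\lambda_nD_n}{y_n+\gamma}-D_n+\frac{\gamma D_n}{y_n+\gamma}=-\frac{\lambda_nD_n^2}{y_n+\gamma}.
\]
Therefore
\begin{equation}\label{eq:Vsize}
|\E_nV_{n+1}-V_n|\le C(G_n+v_n),\qquad \Var(V_{n+1}\mid\mathcal F_n)\le Cv_n .
\end{equation}
Since $\psi''\ge1/4$ and $G_n-D_n^2\ge b_0G_n$, we have $\sum_{i\ge0}b_i\psi(x_{n-i})\ge\psi(x_n+D_n)+b_0G_n/8$. Insert this in~\eqref{eq:V} and expand to second order, using $y_n=\lambda_n+O(|D_n|)$. We find
\[
\E_nV_{n+1}-V_n\ge\frac{v_n-\lambda_n^2D_n^2+\gamma(1-2\lambda_n)D_n^2}{2(y_n+\gamma)^2}+\frac{\gamma b_0}8G_n-C\Big(|D_n|^3+\frac{v_n}{\sqrt N}\Big).
\]
The numerator is at least $v_n-(1+\gamma)\lambda_n^2D_n^2$, because $1-2\lambda_n\ge-\lambda_n^2$. Proposition~\ref{prop:avg} and the choice of $\gamma$ now give $c(G_n+v_n)\preceq V_{n+1}-V_n$.

Write $\Sigma'(\tau)=\E\sum_{n<\tau}(G_n+v_n)$. Use~\eqref{eq:SigmaG} and one sufficiently small $\delta$ in~\eqref{eq:negl}. We conclude that, for $N\ge N_0$, every initial history and every bounded stopping time,
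\begin{equation}\label{eq:Vdrift}
\E V_\tau-V_0\ge c\,\Sigma'(\tau)-C .
\end{equation}

\smallskip\noindent\emph{Step (ii): leaving a band.}
Let $V_0>\ell$, and let $\tau$ be the first time at which $|V_n-V_0|\ge\ell$. This time is almost surely finite, and $|V_n-V_0|\le\ell+C$ for $n\le\tau$. So~\eqref{eq:Vdrift} holds for $\tau$, by bounded and monotone convergence. By~\eqref{eq:Vsize},
\[
\ell\le\E|V_\tau-V_0|\le C\,\Sigma'(\tau)+C\sqrt{\Sigma'(\tau)} .
\]
We can therefore fix $\ell$, independently of $N$ and of the history, so large that~\eqref{eq:Vdrift} gives $\E V_\tau-V_0\ge1$. As $V_\tau-V_0$ is bounded, there is a constant $\theta>0$ with $\E e^{-\theta(V_\tau-V_0)}\le1$.

Repeat this construction from time $\tau$, for as long as $V>\ell$ at the successive exit times. Along these times $e^{-\theta V}$ is a supermartingale. On $\Loss$ it eventually reaches a value of at least $e^{-\theta\ell}$. Hence $\PP(\Loss)\le e^{-\theta(V_0-\ell)}$, a bound that is trivial when $V_0\le\ell$. Since $V_0\ge\phi(1)R_0$, the lemma follows.
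\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(ii)]
If $Q(1)\ge1$, the claim follows from part (i). If $\max Q<1$, the strong Markov property and Lemma~\ref{lem:escape} give
\[
\pi_N\ge(1-Ce^{-cr})\,\PP(\tau_r<\infty).
\]
Multiply by $N$, let $N\to\infty$ and then $r\to\infty$. By part (i), $\liminf_NN\pi_N\ge\kappa$.

If $b_0\ge1/2$, then $Q(y)<1$ for all $y<1$ by Proposition~\ref{prop:Q}(i). If $b_1\ge b_2\ge\cdots$, then $\max Q=Q(1)$ by Proposition~\ref{prop:Q}(iii). In both cases one of the two conditions holds.
\end{proof}

\section{Proof of technical and auxiliary results}\label{sec:technical}

\subsection{Proof of Proposition~\ref{prop:Q}}

We have $Q(0)=0$, so let $y>0$. Let $L$ be a random variable with law $(1-y)\delta_0+yb$. Then $u_{n+1}=\E u_{n-L}$ for $n\ge0$, and $1-\E z^{L+1}=(1-z)(1+y\beta(z))$. Hence, for $|z|<1$,
\[
A_y(z):=\sum_{n\ge0}(u_n-u_{n-1})z^n=\frac1{1+y\beta(z)},
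\]
and $u_n+y\sum_{i\ge1}\bar b_iu_{n-i}=1$ for $n\ge0$. Since $\PP(L=0)>0$, the function $1+y\beta(z)$ has no zero with $|z|\le1$ and $z\ne1$. So $A_y(z)$ is jointly continuous in $(y,z)$ there. If $B<\infty$, this remains true at $z=1$.

Put $\mathcal W_n=u_n^2+y\sum_{i\ge1}\bar b_iu_{n-i}^2$. Then $\mathcal W_0=1$, and summation by parts gives $\mathcal W_n-\mathcal W_{n+1}=\Var(u_{n-L})$. By the Cauchy--Schwarz inequality, $\mathcal W_n\ge1/(1+yB)$. When $B<\infty$, the renewal theorem gives $u_n\to1/(1+yB)$, so this lower bound is the limit of $\mathcal W_n$. Thus
\begin{equation}\label{eq:energy}
\sum_{n\ge0}\Var(u_{n-L})\le\frac{By}{1+By},
\end{equation}
with equality if $B<\infty$. The event $\{L\ne0\}$ has probability $\eta y$, and conditioning on whether it occurs gives
\[
\Var(u_{n-L})\ge\frac{1-\eta y}{\eta y}\,(u_{n+1}-u_n)^2 ,
\]
with equality for two-point laws. This proves the upper bound in (i). The lower bound is the first term in~\eqref{eq:Q}. In particular $Q(y)<\infty$, and Parseval's identity for $A_y-1$ gives~\eqref{eq:Qint}. Part (ii) follows from~\eqref{eq:Qint}, since for $B<\infty$ the function $\beta$ is bounded and $1+y\beta$ is bounded away from zero.

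It remains to prove continuity when $B=\infty$, and (iii). Writing the variance in terms of two independent copies of $L$, we get
\[
\Var(u_{n-L})\ge b_0\,y\sum_{i\ge1}b_i(u_{n-i}-u_n)^2 .
\]
The sequence $(u_n-u_{n-i})_{n\ge0}$ has generating function $(1+\dots+z^{i-1})A_y(z)$. So~\eqref{eq:energy} and Parseval's identity give, for every $J$,
\[
\frac1{2\pi}\int_{-\pi}^\pi|A_y(e^{\mathrm i\theta})|^2\,\Omega_J(e^{\mathrm i\theta})\,d\theta\le\frac1{b_0y}.
\]
Each $\Omega_J$ is continuous, and $\Omega_J(1)=\sum_{i\le J}i^2b_i\to\infty$. Hence the integral of $|A_y|^2$ over $|\theta|\le\theta_0$ tends to zero with $\theta_0$, uniformly for $y$ in compact subsets of $(0,1]$. This proves continuity on $(0,1]$. Continuity at $0$ follows from (i).

For (iii), let $c_k=b_k-b_{k+1}\ge0$. Then $\sum_{k\ge1}kc_k=\eta$ and
\[
\beta(z)=\sum_{k\ge1}c_k\sum_{i=1}^k(k+1-i)z^i\qquad(|z|<1).
\]
By positivity of the Fej\'er kernel, the inner sum has real part at least $-(k+1)/2\ge-k$. So $\re\beta\ge-\eta>-1$, in the disc and by continuity on the circle. The integrand in~\eqref{eq:Qint} equals $|\beta|^2/|y^{-1}+\beta|^2$, and is therefore nondecreasing in $y\in(0,1]$. \qed

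\subsection{Proof of Lemma~\ref{lem:inverse}}

Suppose first that $B=\infty$. Since $\Omega_J$ increases with $J$ and $\Omega_J(1)\to\infty$, we can choose $\theta_0>0$ such that
\[
\Omega_J(e^{\mathrm i\theta})\ge4/\delta^2\quad\text{for $|\theta|\le2\theta_0$ and all large $J$,}\qquad
\frac1{2\pi}\int_{|\theta|\le2\theta_0}|A_y|^2\,d\theta\le\frac\delta2 .
\]
Let $\chi$ be a continuous even function of $\theta$ with values in $[0,1]$, equal to $0$ for $|\theta|\le\theta_0$ and to $1$ for $|\theta|\ge2\theta_0$. If $B<\infty$, take $\chi=1$.

In both cases $\chi A_y$ is continuous on the circle and has real Fourier coefficients, and its squared $L^2$ norm is within $\delta/2$ of $1+Q(y)$. Moreover,
\[
1-\chi A_y(1+y\beta_J)=(1-\chi)+y\chi A_y(\beta-\beta_J).
\]
The first term on the right is at most $\frac\delta2\sqrt{\Omega_J}$ for large $J$. The second tends to zero uniformly as $J\to\infty$. For $B<\infty$ this holds because $\beta_J\to\beta$ uniformly, and for $B=\infty$ because $|\beta-\beta_J|\le2\bar b_{J+1}/|1-z|$.

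By the Cauchy--Schwarz inequality, $|1+y\beta_J|\le1+\sqrt{\Omega_J}\le\sqrt{2(1+\Omega_J)}$ for every $J$. Any Fej\'er mean $P$ of $\chi A_y$ that is sufficiently close to it in the uniform norm therefore has both required properties. \qed

\end{document}
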